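\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\van}{\mathrm{van}}
\newcommand{\amp}{\mathrm{ample}}
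\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\LR}{LR}

\title[A short proof of Alexandre's vanishing theorem]{A short proof of
Alexandre's vanishing theorem for automorphic vector bundles over the Siegel
variety in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alexandre's theorem on the concentration in degrees
$[0,e]$ of the cohomology of automorphic bundles on the Siegel variety modulo
$p$. It rests on the vanishing theorems of Kempf and of Esnault and Viehweg. The
general theory of good filtrations is replaced by one natural map, the
projection of a module onto its maximal weights. We also obtain the positivity
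needed to apply the theorem from a degree estimate on curves. This estimate uses
no stratification and no Hasse invariant, and it covers more weights than the
orbitally $p$-close ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivation}
Fix a genus $g\geq 2$, an odd prime $p$ and a neat level prime to $p$. Let $X$
be a smooth projective toroidal compactification of the corresponding Siegel
variety in characteristic $p$. It has dimension $d=g(g+1)/2$, and we write
$D_{\red}$ for its boundary. The costandard $\GL_g$-module of highest weight
$\lambda\in\Z^g$ defines a vector bundle on $X$, whose twist by $-D_{\red}$ is
denoted by $\nabla^{\sub}(\lambda)$. The problem is to bound the degrees in
which this bundle has cohomology.

Lan and Suh \cite{LS12,LS13} obtained such bounds for weights that come from
$p$-small weights of $\Sp_{2g}$. Alexandre \cite{Ale25} went beyond that range
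by applying logarithmic Kodaira--Nakano vanishing on the flag bundles over $X$.
We always refer to the corrected version of his article. His proof compares
several spectral sequences. To construct them, he uses Mathieu's tensor product
theorem \cite{Mat90}, Donkin's cohomological criterion for good filtrations, a
reordering of filtrations through $\Ext^1$ groups, and the plethysm of
$\Lambda^n\Sym^2$. The positive line bundles to which the theorem is applied are
produced, following \cite{BGKS}, from the generalized Hasse invariants that
Goldring and Koskivirta \cite{GK19} construct on the strata of the stack of
$G$-zip flags. For unitary Shimura varieties, Yang \cite{Yan25} has since
computed the ample cone of the flag bundle, also by means of strata and Hasse
invariants.

\subsection{Main results}
Let $I$ be the set of simple roots of $\GL_g$. A subset $I_0\subset I$
determines a flag bundle $\pi:Y\to X$ of dimension $d_0\leq g^2$. Put
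\[
\Cc^e_{\van}=\{\lambda\in\Z^g \mid H^i(X,\nabla^{\sub}(\lambda))=0
\text{ for all } i>e\}.
\]
For $0\leq e\leq d-1$, Alexandre introduces an operator $g_{I_0,e}$ on sets of
weights, which is recalled in definition \ref{def:g}. We reprove his main result
\cite[Theorem 6.16]{Ale25} in full.

\begin{theorem*}[Theorem \ref{th:main}]
If $p>d_0$, in particular if $p>g^2$, then
$g_{I_0,e}(\Cc)\subset\Cc^e_{\van}$ for every $\Cc\subset\Cc^{e+1}_{\van}$.
\end{theorem*}

One condition in the definition of $g_{I_0,e}$ is that a certain line bundle
$\Lc_\lambda$ on $Y$ be $D$-ample (definition \ref{def:ample}). A criterion for
this is not needed to prove the theorem, but it is needed to apply it. The
following one contains the criterion \cite[Theorem 5.12]{Ale25} on which
Alexandre's computations are based. Set
\[
\theta=p^{-1}+p^{-2}+\dots+p^{-(g-1)}<\frac1{p-1}.
\]

\begin{theorem*}[Theorem \ref{th:ample}]
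If $\Lc_\lambda$ is ample on the fibres of $\pi$ and
$\lambda_1<\theta\lambda_g$, then $\Lc_\lambda$ is $D$-ample.
\end{theorem*}

\subsection{Overview of the strategy}
We keep Alexandre's starting point, since the operator $g_{I_0,e}$ is defined in
terms of it. It consists in applying Kodaira--Nakano vanishing to a bundle $\Fc$
of twisted logarithmic forms on $Y$, and in filtering $\Fc$ by the number of
differentials that come from $X$. Over the complex numbers this is a method of
Le Potier and Demailly \cite{Dem88}. We deduce the theorem from two short exact
sequences on $X$, namely \eqref{eq:first} and \eqref{eq:second}.

The work lies in showing that the kernels of these sequences are filtered by the
expected bundles $\nabla^{\sub}(\eta)$, and this is where the proof becomes
simpler. The projection of a module $M$ onto its maximal weight spaces induces a
natural map from $M$ to a sum of costandard modules. If $M$ has a good
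filtration, the snake lemma shows that this map is onto and that its kernel has
a good filtration. This one fact gives the stability of good filtrations under
direct summands, the splitting of $\Lambda^n\Sym^2$, and the sequence
\eqref{eq:second}. No $\Ext$ group is computed and no filtration is reordered.
Next, we only ever tensor with summands of tensor powers of modules whose
weights are minuscule. For those, Kempf's theorem does the work of Mathieu's.
Both arguments apply to parabolic subgroups, so they handle the differentials
along the fibres of $\pi$ at the same time as those of $X$.

The statements of section \ref{sec:groups} are known, and we claim only that
this route to them is short. The map to the maximal weights is familiar from the
canonical filtration of Donkin and Friedlander \cite{Don85,Fri85}; see also
\cite[II.4.16]{Jan03}. The use of Kempf's theorem to filter tensor products goes
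back to Wang \cite{Wan82}. The splitting of $\Lambda^n\Sym^2$ is a case of
Kostant's theorem \cite{Kos61}, for which see \cite{PT02} in characteristic $p$,
and the comparison of norms in its proof is Kostant's idea.

For positivity, we use only that de Rham cohomology is an extension of $E^\vee$
by the Hodge bundle $E$, and that it surjects onto the Frobenius pullback of
$E$. On a curve, this pullback multiplies degrees by $p$, which prevents a
quotient of $E$ from being very negative. Frobenius and Verschiebung have been
used before to study the slopes of Hodge bundles on curves, for instance by
R\"ossler \cite{Ros15} and Cheng \cite{Che26}. The passage from nef to $D$-ample
follows the end of the proof of \cite[Theorem 5.10]{Ale25}.

\subsection{Organization of the paper}
Section \ref{sec:groups} contains the representation theory, and section
\ref{sec:siegel} fixes the geometric notation. In section \ref{sec:positive} we
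prove the ampleness criterion and state the theorem of Esnault and Viehweg. In
section \ref{sec:vanishing} we prove the main theorem and illustrate it in genus
$2$. Its proof does not depend on subsection \ref{sub:ample}.

\section{Recollection on representations of $\GL_g$}\label{sec:groups}
We work over $\Fbar$, which affects neither ampleness nor the vanishing of
cohomology. Modules are algebraic and finite dimensional. Let $L=\GL_g$, with
standard module $V$, and let $B$ be the subgroup of lower triangular matrices.
Weights are elements of $\Z^g=\bigoplus_i\Z\varepsilon_i$, and $I$ consists of
the roots $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. We write $\nu\leq\nu'$ if
$\nu'-\nu$ is a sum of simple roots. Thus the unipotent radical of $B$ lowers
weights.

For $J\subset I$, let $P_J\supset B$ be the parabolic subgroup of $L$ of type
$J$, and put
\[
\nabla_J(\nu)=\Ind_B^{P_J}\nu .
\]
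We omit $J$ when $J=I$. As $P_J/B$ is the flag variety of the Levi subgroup of
$P_J$, the following facts are \cite[II.2.2, II.2.6, II.5.10]{Jan03}. The module
$\nabla_J(\nu)$ is non-zero exactly when $\nu$ is $J$-dominant, that is,
$\langle\nu,\alpha^\vee\rangle\geq0$ for all $\alpha\in J$. In that case its
character is given by Weyl's formula, its weights are $\leq\nu$, and the weight
$\nu$ has multiplicity one. The evaluation map $\nabla_J(\nu)\to\nu$ is the
projection onto that weight space.

\begin{proposition}[Kempf]\label{prop:kempf}
\leavevmode
\begin{enumerate}
\item If $\langle\nu,\alpha^\vee\rangle\geq-1$ for all $\alpha\in J$, then
$R^q\Ind_B^{P_J}\nu=0$ for $q>0$.
\item If $\nu$ is $J$-dominant and $\langle\nu,\alpha^\vee\rangle\geq-1$ for all
$\alpha\in I$, then $R^q\Ind_{P_J}^L\nabla_J(\nu)$ is $\nabla(\nu)$ for $q=0$
and is zero for $q>0$.
\end{enumerate}
\end{proposition}

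\begin{proof}
For $J$-dominant $\nu$, (1) is Kempf's theorem \cite[II.4.5]{Jan03}. Otherwise
$\langle\nu,\alpha^\vee\rangle=-1$ for some $\alpha\in J$. The line bundle of
weight $\nu$ then has degree $-1$ on the fibres of the $\mathbb P^1$-bundle
$P_J/B\to P_J/P_{\{\alpha\}}$, so it has no cohomology. Part (2) follows from
(1), for $J$ and for $I$, by transitivity of derived induction
\cite[I.4.5]{Jan03}.
\end{proof}

\begin{definition}
A $P_J$-module $M$ is \emph{good} if it has a filtration by $P_J$-submodules
with graded pieces of the form $\nabla_J(\nu)$. For any $P_J$-module $M$, the
character $\ch M$ is a unique integral combination of the $\ch\nabla_J(\nu)$
with $\nu$ $J$-dominant. The weights $\nu$ with non-zero coefficient are the
\emph{constituents} of $M$.
\end{definition}

If $M$ is good, its constituents are the highest weights of the graded pieces of
any such filtration. In particular every weight of $M$ is $\leq$ some
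constituent.

\begin{lemma}\label{lem:top}
Let $M$ be a good $P_J$-module, and let $\Sigma$ be the set of its maximal
weights.
\begin{enumerate}
\item There is a surjection
$M\to\bigoplus_{\eta\in\Sigma}\nabla_J(\eta)^{\oplus\dim M_\eta}$. Its kernel is
good, and the constituents of the kernel are those of $M$ that are not in
$\Sigma$.
\item Every direct summand of $M$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a subquotient of $M$ and let $\eta\in\Sigma$. No weight of $N$ is
greater than $\eta$, so the projection onto the weight space $N_\eta$ is
$B$-equivariant when $B$ acts on $N_\eta$ through $\eta$. Frobenius reciprocity
gives a map of $P_J$-modules
\[
c_N:N\longrightarrow\Phi(N):=\bigoplus_{\eta\in\Sigma}N_\eta\otimes\nabla_J(\eta),
\]
where $N_\eta$ is now regarded as a vector space. This map is natural in $N$,
and $\Phi$ is exact.

Suppose that $N=\nabla_J(\nu)$ is a graded piece of $M$. If $N_\eta\neq0$, then
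$\eta\leq\nu$, hence $\eta=\nu$ by maximality. So $\Phi(N)=0$ if
$\nu\notin\Sigma$. If $\nu\in\Sigma$, then $c_N$ is adjoint to the evaluation
map and is an isomorphism. In both cases $c_N$ is onto.

Now let $0\to N'\to N\to N''\to0$ be exact, with $c_{N'}$ and $c_{N''}$ onto. By
the snake lemma, $c_N$ is onto and $\ker c_N$ is an extension of $\ker c_{N''}$
by $\ker c_{N'}$. Induction along the filtration of $M$ proves (1).

If $0\neq M=M'\oplus M''$, then $c_M=c_{M'}\oplus c_{M''}$ by naturality. So
$M'$ surjects onto the good module $\Phi(M')$, and the kernel is a summand of
$\ker c_M$. The latter is good and has smaller dimension than $M$. Induction on
$\dim M$ proves (2).
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $U$ be a $P_J$-module whose weights $\xi$ satisfy
$\langle\xi,\alpha^\vee\rangle\geq-1$ for all $\alpha\in J$, and let $U'$ be a
direct summand of a tensor power of $U$. If $M$ is a good $P_J$-module, so is
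$U'\otimes M$.
\end{lemma}

\begin{proof}
By lemma \ref{lem:top}(2) and induction, it is enough to treat $U'=U$ and
$M=\nabla_J(\nu)$ with $\nu$ $J$-dominant. The tensor identity
\cite[I.3.6]{Jan03} gives $U\otimes\nabla_J(\nu)=\Ind_B^{P_J}(U\otimes\nu)$. The
$B$-module $U\otimes\nu$ is filtered by the characters $\nu+\xi$, which are
acyclic for $\Ind_B^{P_J}$ by proposition \ref{prop:kempf}(1). The induced
module is therefore filtered by the $\nabla_J(\nu+\xi)$.
\end{proof}

Put $S=\Sym^2(V^\vee)$, and let $\Mc_n$ be the set of constituents of
$\Lambda^nS$, for $0\leq n\leq d$. For dominant $\mu$ and $\nu$, let
$\LR(\mu,\nu)$ be the set of constituents of $\nabla(\mu)\otimes\nabla(\nu)$.

\begin{proposition}\label{prop:wedge}
Assume that $p>d$.
\begin{enumerate}
\item The module $\Lambda^nS$ is a direct sum of modules $\nabla(\mu)$, in which
exactly the $\mu\in\Mc_n$ occur.
\item For $\mu\in\Mc_n$ and $\nu$ dominant, $\nabla(\mu)\otimes\nabla(\nu)$ is
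good. It surjects onto $\nabla(\mu+\nu)$, with a good kernel whose set of
constituents is $\LR(\mu,\nu)\setminus\{\mu+\nu\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $2$ and $n!$ are invertible, $\Lambda^nS$ is a summand of
$(V^\vee)^{\otimes2n}$. It is thus good by lemma \ref{lem:tensor}. By lemma
\ref{lem:top}(1), assertion (1) holds if every constituent is a maximal weight,
that is, if no two elements of $\Mc_n$ are comparable.

Put $\rho=(g,\dots,2,1)$ and $A=x^\rho\prod_{i<j}(1-x_j/x_i)$. Weyl's character
formula reads
$A\ch\nabla(\mu)=\sum_{w\in\mathfrak S_g}\sgn(w)x^{w(\mu+\rho)}$. Hence
$x^{\mu+\rho}$ occurs in $A\ch\Lambda^nS$ for every $\mu\in\Mc_n$. On the other
hand, Weyl's denominator formula for $\Sp_{2g}$ gives
\[
\sum_n(-1)^nA\ch\Lambda^nS=A\prod_{i\leq j}(1-x_i^{-1}x_j^{-1})
=\sum_w\sgn(w)x^{w\rho},
\]
where $w$ runs over the signed permutations. The summands on the left are
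homogeneous of distinct degrees, so they do not cancel. It follows that
$\|\mu+\rho\|=\|\rho\|$ for all $\mu\in\Mc_n$, in the Euclidean norm. But
dominant weights $\mu<\mu'$ satisfy
\[
\|\mu'+\rho\|^2-\|\mu+\rho\|^2=(\mu'-\mu)\cdot(\mu+\mu'+2\rho)>0,
\]
because $\mu+\mu'+2\rho$ has strictly decreasing coordinates. This proves (1).

By (1), $\nabla(\mu)$ is a summand of $(V^\vee)^{\otimes2n}$. So
$\nabla(\mu)\otimes\nabla(\nu)$ is good by lemma \ref{lem:tensor}. Its only
maximal weight is $\mu+\nu$, with multiplicity one, and lemma \ref{lem:top}(1)
gives (2).
\end{proof}

\section{Recollection on the Siegel variety and its flag bundles}\label{sec:siegel}
Let $E$ be the Hodge bundle on $X$, of rank $g$, and let $\omega=\det E$. We
choose the compactification as in \cite{Ale25}, and we use the following facts
from \cite[Chapters IV and V]{FC90}.
\begin{enumerate}
\item[(S1)] The variety $X$ is smooth and projective, $D_{\red}$ has strict
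normal crossings, and $(X,D_{\red},E)$ lifts to the Witt vectors.
\item[(S2)] The Kodaira--Spencer map identifies $\Sym^2E$ with
$\Omega^1_X(\log D_{\red})$.
\item[(S3)] There is an effective divisor $D$ with support $D_{\red}$ such that
$\omega^{\otimes n}(-D)$ is ample for all large $n$. In particular $\omega$ is
nef. We fix such a $D$.
\end{enumerate}

Let $\mathcal T$ be the $L$-torsor of frames of $E^\vee$. For an $L$-module $M$,
put $\Wc(M)=\mathcal T\times^LM$ and $\Wc^{\sub}(M)=\Wc(M)(-D_{\red})$. These
functors are exact, and
\[
\nabla^{\sub}(\lambda)=\Wc^{\sub}(\nabla(\lambda)),\qquad E=\Wc(V^\vee),\qquad
\Omega^n_X(\log D_{\red})=\Wc(\Lambda^nS).
\]
This is the labelling of \cite{Ale25}: the bundles $\omega$ and
$\Omega_X^1(\log D_{\red})$ have highest weights $(-1,\dots,-1)$ and
$(0,\dots,0,-2)$.

Fix $I_0\subset I$ and write $P_0=P_{I_0}$. The weights of the $P_0$-module
$\uu=\Lie L/\Lie P_0$ are the positive roots of $L$ outside the span of $I_0$.
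Let $r_0$ be their number and $2\rho_{I_0}$ their sum. The flag bundle of type
$I_0$ is
\[
\pi:Y=\mathcal T/P_0\longrightarrow X,\qquad \dim Y=d_0=d+r_0 .
\]
We keep the names $D$ and $D_{\red}$ for the pullbacks of these divisors to $Y$.
A $P_0$-module $U$ gives a vector bundle $\Lc(U)=\mathcal T\times^{P_0}U$ on
$Y$, which is written $\Lc_\lambda$ when $U$ is a character
$\lambda\in X^*(P_0)$. The relative tangent bundle of $\pi$ is $\Lc(\uu)$.
Zariski locally on $X$, the map $\pi$ is the projection $X\times L/P_0\to X$.
Therefore we have, by \cite[I.5.12]{Jan03},
\begin{equation}\label{eq:push}
R^q\pi_*\Lc(U)=\Wc(R^q\Ind_{P_0}^LU),
\end{equation}
and there is an exact sequence of vector bundles
\begin{equation}\label{eq:cot}
0\to\pi^*\Wc(S)\to\Omega^1_Y(\log D_{\red})\to\Lc(\uu^\vee)\to0 .
\end{equation}

\section{Positivity of automorphic line bundles and Kodaira vanishing}
\label{sec:positive}

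\begin{definition}\label{def:ample}
Let $\Delta$ be an effective divisor on a smooth projective variety. A line
bundle $\mathcal A$ is \emph{$\Delta$-ample} if
$\mathcal A^{\otimes n}(-\Delta)$ is ample for all large $n$. We write
$\Cc_{\amp,I_0}$ for the set of $\lambda\in X^*(P_0)$ such that $\Lc_\lambda$ is
$D$-ample on $Y$.
\end{definition}

\subsection{A criterion for $D$-ampleness}\label{sub:ample}
Let $F$ denote the absolute Frobenius. In this subsection we use one more fact.
\begin{enumerate}
\item[(S4)] On $X$ there are an exact sequence of vector bundles
$0\to E\to H\to E^\vee\to0$ and a surjection $H\to F^*E$.
\end{enumerate}
Away from the boundary, $H$ is the first de Rham cohomology of the universal
abelian scheme, the sequence is the Hodge filtration, and the surjection is the
Verschiebung. These data extend to $X$ by \cite[Theorem 6.2.1]{GK19}.

\begin{lemma}\label{lem:curve}
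Let $C$ be a smooth connected projective curve with a map to $X$, and let $E_C$
be the pullback of $E$. Put $h=\deg E_C$, and let $-m$ be the least degree of a
quotient bundle of $E_C$, the zero bundle being allowed. Then $h\geq0$,
$m\geq0$ and
\[
m\leq\theta(h+m).
\]
\end{lemma}

\begin{proof}
We have $h\geq0$ by (S3). The degrees of the quotients of a fixed bundle on $C$
are bounded below. Let $-m_r$ be the least degree of a quotient bundle of $E_C$
of rank at most $r$. Since $h\geq0$, we have
$0=m_0\leq m_1\leq\dots\leq m_{g-1}=m$. Every subbundle of $E_C$ has degree at
most $h+m$. By duality, every coherent quotient of $E_C^\vee$ has degree at
least $-(h+m)$. We claim that
\begin{equation}\label{eq:rec}
p\,m_r\leq m_{r-1}+h+m\qquad(1\leq r\leq g-1).
\end{equation}

Choose a quotient bundle $Q$ of $E_C$ of rank at most $r$ and degree $-m_r$. By
(S4), $F^*Q$ is a quotient of $H_C$. Let $Q'\subset F^*Q$ be the image of the
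subbundle $E_C\subset H_C$. Then $Q'$ is a quotient bundle of $E_C$, the sheaf
$Q''=(F^*Q)/Q'$ is a quotient of $E_C^\vee$, and
\[
-p\,m_r=\deg Q'+\deg Q''.
\]
If $Q'$ has rank less than $r$, then $\deg Q'\geq-m_{r-1}$, and \eqref{eq:rec}
follows. If $Q'$ has rank $r$, then $Q''$ is torsion, so
$-p\,m_r\geq\deg Q'\geq-m_r$. Then $m_r=0$, and \eqref{eq:rec} holds again.

By induction, \eqref{eq:rec} gives $m_r\leq(p^{-1}+\dots+p^{-r})(h+m)$. Take
$r=g-1$.
\end{proof}

\begin{theorem}\label{th:ample}
Let $\lambda\in X^*(P_0)$. If $\lambda_i>\lambda_{i+1}$ whenever
$\alpha_i\notin I_0$, and if $\lambda_1<\theta\lambda_g$, then
$\lambda\in\Cc_{\amp,I_0}$.
\end{theorem}

\begin{proof}
We first show that $\Lc_\nu$ is nef for every dominant $\nu\in X^*(P_0)$ with
$\nu_1\leq\theta\nu_g$. Such a weight has $\nu_g\leq0$, since $\theta<1$. For
$\alpha_i\notin I_0$, the $P_0$-module $V^\vee$ has a quotient with weights
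$-\varepsilon_{i+1},\dots,-\varepsilon_g$. It defines a quotient bundle
$\mathcal Q_i$ of $\pi^*E$, and
\[
\Lc_\nu=\pi^*\omega^{\otimes-\nu_1}\otimes
\bigotimes_{\alpha_i\notin I_0}(\det\mathcal Q_i)^{\otimes(\nu_i-\nu_{i+1})}.
\]
On a smooth connected projective curve mapping to $Y$, lemma \ref{lem:curve}
gives
\[
\deg\Lc_\nu\geq-\nu_1h-(\nu_1-\nu_g)m=-\nu_1(h+m)+\nu_gm
\geq(\theta\nu_g-\nu_1)(h+m)\geq0 .
\]

Choose $a$ such that $\omega^{\otimes a}(-D)$ is ample on $X$. By the Pl\"ucker
embedding, $\Lc_\lambda$ is $\pi$-ample. So
$\mathcal A=\Lc_\lambda\otimes\pi^*(\omega^{\otimes a}(-D))^{\otimes s}$ is
ample for some $s\geq1$. For all large $n$, the dominant character
$\nu=(sn-1)\lambda+(sa,\dots,sa)$ satisfies $\nu_1\leq\theta\nu_g$. Then
$(\Lc_\lambda^{\otimes n}(-D))^{\otimes s}=\mathcal A\otimes\Lc_\nu$ is the
product of an ample and a nef line bundle, hence is ample.
\end{proof}

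\begin{remark}
In \cite[Theorem 5.12]{Ale25}, the character $\lambda$ is assumed to be
$\mathcal Z_0$-ample and orbitally $p$-close. The first condition says that
$\lambda_1<0$ and that $\lambda_i>\lambda_{i+1}$ for $\alpha_i\notin I_0$. The
second includes the inequality $|\lambda_g|\leq(p-1)|\lambda_1|$. As
$\theta<1/(p-1)$, theorem \ref{th:ample} implies that result. We do not discuss
the characters of \cite[Theorem 5.10]{Ale25}, which are defined by the existence
of Hasse invariants and are not needed here.
\end{remark}

\subsection{Logarithmic Kodaira--Nakano vanishing}

\begin{proposition}[{Esnault--Viehweg \cite[Proposition 11.5]{EV92}}]
Let $Z$ be a smooth projective variety of dimension $n<p$ over $\Fbar$. Let
$\Delta$ be an effective divisor whose support $\Delta_{\red}$ has strict normal
crossings, and let $\mathcal A$ be a $\Delta$-ample line bundle. If
$(Z,\Delta_{\red},\mathcal A)$ lifts to $W_2(\Fbar)$, then
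\[
H^b(Z,\Omega^a_Z(\log\Delta_{\red})\otimes\mathcal A^{-1})=0
\qquad\text{for } a+b<n.
\]
\end{proposition}

The triple $(Y,D_{\red},\Lc_\lambda)$ is built from $(X,D_{\red},E)$, so it
lifts by (S1). We take $a=e$ and $b=d_0-i$ and apply Serre duality. For $p>d_0$
and $\lambda\in\Cc_{\amp,I_0}$, this gives
\begin{equation}\label{eq:KN}
H^i\big(Y,\Omega_Y^{d_0-e}(\log D_{\red})\otimes\Lc_\lambda(-D_{\red})\big)=0
\qquad\text{for } i>e .
\end{equation}

\section{Vanishing for automorphic bundles}\label{sec:vanishing}

\subsection{The general case}
Fix $0\leq e\leq d-1$. Let $\Sc_k$ be the set of constituents of the
$P_0$-module $\Lambda^k\uu$. For $\alpha\in I\setminus I_0$, put
\[
\delta_{I_0,e}(\alpha)=\max\Big\{0,\ \max_\sigma
\big(-1-\langle\sigma,\alpha^\vee\rangle\big)\Big\},
\]
where $\sigma$ runs over the $I_0$-dominant weights of the modules
$\Lambda^k\uu$ with $0\leq k\leq\min(e,r_0)$. For $\chi\in X^*(P_0)$, put
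\[
\Theta_e(\chi)=\bigcup_{k=1}^{\min(e,r_0)}\ \bigcup_{\mu'\in\Mc_{d-e+k}}\
\bigcup_{\substack{\sigma\in\Sc_k\\ \chi+\sigma\text{ dominant}}}
\LR(\mu',\chi+\sigma).
\]

\begin{definition}\label{def:g}
For $\Cc\subset\Z^g$, the set $g_{I_0,e}(\Cc)$ consists of the sums $\mu+\chi$,
with $\mu\in\Mc_{d-e}$ and $\chi\in X^*(P_0)$, such that
\begin{enumerate}
\item[(D)] $\langle\chi,\alpha^\vee\rangle\geq\delta_{I_0,e}(\alpha)$ for all
$\alpha\in I\setminus I_0$;
\item[(A)] $\chi+2\rho_{I_0}\in\Cc_{\amp,I_0}$;
\item[(C1)] $\Theta_e(\chi)\subset\Cc$;
\item[(C2)] $\LR(\mu',\chi)\setminus\{\mu+\chi\}\subset\Cc$ for all
$\mu'\in\Mc_{d-e}$.
\end{enumerate}
\end{definition}

This is \cite[Definition 6.15]{Ale25}. The elements of $\Mc_n$ are written
$\mu^n_j$ there, and the weights of $\Lambda^{r_0-k}\uu^\vee$ are written
$-s_M$. Because
\begin{equation}\label{eq:dual}
\Lambda^{r_0-k}\uu^\vee\otimes(\chi+2\rho_{I_0})\simeq\Lambda^k\uu\otimes\chi,
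\end{equation}
our $\sigma$ and $\chi+\sigma$ are the weights $s_{M^c}$ and $\lambda'-s_M$ of
that article.

\begin{proposition}\label{prop:step}
Assume that $p>d_0$. Let $\mu\in\Mc_{d-e}$, let $\chi\in X^*(P_0)$ satisfy
\textup{(D)} and \textup{(A)}, and let $i>e$. Suppose that
\[
H^{i+1}(X,\nabla^{\sub}(\eta))=0\quad\text{for all }
\eta\in\Theta_e(\chi)\cup\big(\LR(\mu,\chi)\setminus\{\mu+\chi\}\big).
\]
Then $H^i(X,\nabla^{\sub}(\mu+\chi))=0$.
\end{proposition}

\begin{proof}
Note that $\chi$ is dominant by (D). Put
\[
\Fc=\Omega_Y^{d_0-e}(\log D_{\red})\otimes\Lc_{\chi+2\rho_{I_0}}(-D_{\red}).
\]
By \eqref{eq:cot} and \eqref{eq:dual}, the bundle $\Fc$ has a filtration with
graded pieces
\[
\pi^*\Wc^{\sub}(\Lambda^{d-e+k}S)\otimes\Lc(\Lambda^k\uu\otimes\chi),
\qquad0\leq k\leq\min(e,r_0),
\]
and the piece $k=0$ is a quotient of $\Fc$.

The weights of $\uu$ are positive roots of $\GL_g$, so their pairings with
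simple coroots are at least $-1$. As $k<p$, the module $\Lambda^k\uu$ is a
summand of $\uu^{\otimes k}$. We apply lemma \ref{lem:tensor} with
$M=\chi=\nabla_{I_0}(\chi)$. It shows that $\Lambda^k\uu\otimes\chi$ is filtered
by modules $\nabla_{I_0}(\chi+\sigma)$ with $\sigma\in\Sc_k$. By (D), each
weight $\chi+\sigma$ satisfies the hypothesis of proposition
\ref{prop:kempf}(2). It follows from \eqref{eq:push} and the projection formula
that $R^q\pi_*\Fc=0$ for $q>0$, and that $\pi_*\Fc$ is filtered by bundles
\[
\Wc^{\sub}\big(\Lambda^{d-e+k}S\otimes\nabla(\chi+\sigma)\big),
\qquad\sigma\in\Sc_k .
\]
These are zero unless $\chi+\sigma$ is dominant. Isolating the piece $k=0$, we
get an exact sequence
\begin{equation}\label{eq:first}
0\to\Kc_1\to\pi_*\Fc\to
\Wc^{\sub}\big(\Lambda^{d-e}S\otimes\nabla(\chi)\big)\to0 .
\end{equation}
By proposition \ref{prop:wedge}, $\Kc_1$ is filtered by bundles
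$\nabla^{\sub}(\eta)$ with $\eta\in\Theta_e(\chi)$. The same proposition gives
an exact sequence
\begin{equation}\label{eq:second}
0\to\Kc_2\to\Wc^{\sub}\big(\nabla(\mu)\otimes\nabla(\chi)\big)\to
\nabla^{\sub}(\mu+\chi)\to0,
\end{equation}
in which $\Kc_2$ is filtered by bundles $\nabla^{\sub}(\eta)$ with
$\eta\in\LR(\mu,\chi)\setminus\{\mu+\chi\}$.

The hypothesis implies $H^{i+1}(X,\Kc_1)=H^{i+1}(X,\Kc_2)=0$, so the surjections
in both sequences remain surjective on $H^i$. By (A) and \eqref{eq:KN}, we have
$H^i(X,\pi_*\Fc)=H^i(Y,\Fc)=0$. Hence the last term of \eqref{eq:first} has no
$H^i$. The middle term of \eqref{eq:second} is a direct summand of it by
proposition \ref{prop:wedge}(1), so it has no $H^i$ either. We conclude that
$H^i(X,\nabla^{\sub}(\mu+\chi))=0$.
\end{proof}

\begin{theorem}\label{th:main}
Assume that $p>d_0$. If $\Cc\subset\Cc^{e+1}_{\van}$, then
$g_{I_0,e}(\Cc)\subset\Cc^e_{\van}$.
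\end{theorem}

\begin{proof}
Let $\mu$ and $\chi$ be as in definition \ref{def:g}, and let $i>e$. By (C1) and
(C2), the weights $\eta$ in proposition \ref{prop:step} lie in
$\Cc^{e+1}_{\van}$. Since $i+1>e+1$, the proposition applies.
\end{proof}

\begin{remark}
Proposition \ref{prop:step} is slightly stronger than the theorem. It treats one
degree at a time, and it uses (C2) only for $\mu'=\mu$.
\end{remark}

Combined with theorem \ref{th:ample}, the case $e=0$ gives the following
explicit statement.

\begin{corollary}\label{cor:zero}
Assume that $p>g^2$. If $\lambda$ is dominant and
$\lambda_1+2g<\theta(\lambda_g+2)$, then $H^i(X,\nabla^{\sub}(\lambda))=0$ for
all $i>0$.
\end{corollary}

\begin{proof}
Take $I_0=\emptyset$ and $e=0$. The only element of $\Mc_d$ is
$\mu=(-g-1,\dots,-g-1)$. For $\chi=\lambda-\mu$, condition (D) holds and the
conditions (C1) and (C2) are empty. Finally,
$\chi+2\rho_\emptyset=\lambda+(2g,\dots,4,2)$ satisfies the hypotheses of
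theorem \ref{th:ample}.
\end{proof}

\subsection{The case of the Siegel threefold}
Let $g=2$, $p\geq5$ and $I_0=\emptyset$. Then $\theta=1/p$, and theorem
\ref{th:ample} is optimal:
\[
\Cc_{\amp,\emptyset}=\{\lambda\in\Z^2\mid p\lambda_1<\lambda_2<\lambda_1\}.
\]
Indeed, a $D$-ample line bundle has positive degree on every complete curve that
avoids the boundary. A fibre of $\pi$ gives $\lambda_2<\lambda_1$. Moret-Bailly's
family of abelian surfaces over $\mathbb P^1$ \cite{MB81} has Hodge bundle
$\Oc(p)\oplus\Oc(-1)$. The quotient $\Oc(-1)$ lifts this curve to $Y$, where
$\Lc_\lambda$ has degree $\lambda_2-p\lambda_1$ on it.

Here $\Mc_1=\{(0,-2)\}$, $\Mc_2=\{(-1,-3)\}$ and $\Mc_3=\{(-3,-3)\}$. The module
$\uu$ is the character $(1,-1)$, and (D) says that $\chi$ is dominant. A
dominant weight $\lambda$ therefore lies in
\begin{itemize}
\item $\Cc^0_{\van}$ if $p(\lambda_1+4)<\lambda_2+2$;
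\item $\Cc^2_{\van}$ if $p(\lambda_1+1)<\lambda_2+1$ and
$\lambda_1\geq\lambda_2+2$;
\item $\Cc^1_{\van}$ if $p(\lambda_1+2)<\lambda_2+2$ and
$\lambda_1\geq\lambda_2+6$.
\end{itemize}
The first line is corollary \ref{cor:zero}. The second is theorem \ref{th:main}
with $e=2$ and $\Cc=\Z^2$, which is allowed because $\dim X=3$. For the third,
take $e=1$ and $\Cc=\Cc^2_{\van}$. The weights in (C1) and (C2) are then
$\lambda+(-1,-1)$, $\lambda+(-1,1)$ and $\lambda+(-2,2)$, and each of them
satisfies the conditions of the second line.

\end{document}
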